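\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}

\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\Emax}{E_{max}}

\begin{document}

\title{Particle Flows between Jets through Relative Order $\alpha_s^{3/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the angular distribution of hadrons in two and three jet events
three orders in $\sqrt{\alpha_s}$ beyond the antenna formula, for small jet
resolution $y_{cut}$ and finite $N_C$. Parton-hadron duality is assumed in its
operator form. Through relative order $\alpha_s$ the flow is a sum over colour
dipoles, each with the same cascading function taken at its own scale. The
correction of order $\alpha_s$ is fixed by the curvature of the boundary which
the jet selection imposes on soft radiation. For the Durham algorithm we
obtain it in closed form for two jets and as single integrals for three. The
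terms of order $\alpha_s^{3/2}$ are reduced to convergent tree-level
integrals. We show that the superposition of dipoles first fails at this order.
\end{abstract}

\section{Introduction}
We consider the mean number of hadrons emitted per unit solid angle in the
regions between the jets of an $e^+e^-$ event. In $q\bar q g$ events this flow
is weakest between the quark and the anti-quark. The depletion was predicted in
the string model \cite{ags}, seen by JADE \cite{jade} and explained in
perturbative QCD by the interference of soft gluons \cite{adkt}. The
perturbative result is a product of the lowest order antenna pattern and a
``cascading factor'', and it has passed detailed tests at LEP \cite{delphi}.

Buican, Khoze and Ochs \cite{bko} examined how this result depends on the
selection of the jets. They found that at fixed Durham resolution $y_{cut}$ the
cascading factor is constant away from the jets, so that the shape of the flow
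is that of the lowest order dipoles. This is the first term of an expansion in
$\sqrt{\alpha_s}$, a parameter which is not small at any accessible energy.

Several kinds of corrections are known. The first subleading order was studied
for flow correlations by Dokshitzer, Marchesini and Oriani \cite{dmo}. The
transverse momentum relative to each dipole is the established scale in the
dipole treatment of two and three jet multiplicities \cite{egk}. Logarithms
from inter-jet gluons strongly ordered in energy have been resummed with the
BFKL equation \cite{mm,ahm}. For multiplicities integrated over angle the
accuracy is now much higher \cite{mss,wang2}. Recently Chang, Chen,
Simmons-Duffin and Zhu expressed the hadron number flux through partonic
operators \cite{ccsz}. Wang renormalized these at two loops and calculated the
hadron density at small angles to a single jet or current direction
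\cite{wang1}. We are not aware of a calculation of the wide angle pattern in
jet-selected events beyond the first subleading order.

In this paper we derive that pattern through relative order $\alpha_s^{3/2}$
for arbitrary large angles between the jets. The term of order
$\sqrt{\alpha_s}$ confirms the dipole choice of scale, and the next two orders
are new. No loop integral is needed, because Lorentz invariance allows all
virtual corrections to be absorbed into the cascading factor. We then evaluate
the order $\alpha_s$ for two jet and ``Mercedes'' events and determine the
leading departure from a sum of dipoles.

\section{Angular pattern beyond the leading order}
\subsection{Perturbative results for $y_{cut}$-selected events}
We first fix the notation and state the result. For directions
$\vec n_p,\vec n_q$ let $a_{pq}=1-\vec n_p\vec n_q$. The flow is observed in the
direction $\vec n$. The antenna pattern of primary partons with colour charges
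$T_i$ is
\begin{equation}
W(\vec n)=\sum_{i<j}c_{ij}\,w_{ij}(\vec n),\qquad
w_{ij}(\vec n)=\frac{a_{ij}}{a_{in}a_{jn}},\qquad
c_{ij}=-\frac{2\,T_i\cdot T_j}{N_C}.
\label{antenna}
\end{equation}
With at most three coloured partons the $c_{ij}$ are numbers. For $q\bar q$ and
$q\bar q\gamma$ one has $c_{q\bar q}=2C_F/N_C$. For $q\bar qg$ one has
$c_{qg}=c_{\bar qg}=1$ and $c_{q\bar q}=-1/N_C^2$. A soft gluon is emitted with
probability $\gamma_0^2\,W\,[dk]$, where
\begin{equation}
\gamma_0^2=\frac{2N_C\alpha_s}{\pi},\qquad
[dk]=\frac{dE}{E}\,\frac{d\Omega}{8\pi}.
\end{equation}

The events are required to have exactly two or three jets in the Durham
algorithm \cite{durham}, with four-momentum recombination, at the scale
$K=\sqrt{y_{cut}s}$. We expand in $\alpha_s=\alpha_s(K)$ at fixed $y_{cut}$,
keeping the angles among the jets and $\vec n$ fixed and non-zero. As in
\cite{bko} recoil is neglected, that is, we drop terms suppressed by powers of
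$y_{cut}$. Quarks and hadrons are treated as massless.

Let $\Theta$ be one for accepted events and zero otherwise, and let $\vartheta$
be the step function. For one soft parton,
\begin{equation}
\Theta(k)=\vartheta\big(\Emax(\vec n_k)-E\big),\qquad
\Emax(\vec n_k)=\frac{K}{\sqrt{2\min_l a_{kl}}},
\label{emax}
\end{equation}
where $l$ runs over the jets. For two soft partons put
$t_r=E_r\sqrt{2\min_l a_{rl}}$, with $r=1,2$ or their sum $1+2$, and
$t_{12}=\min(E_1,E_2)\sqrt{2a_{12}}$. Then
\begin{equation}
\Theta(k_1,k_2)=\begin{cases}
\vartheta(K-t_{12})\,\vartheta(K-t_{1+2}) & t_{12}<\min(t_1,t_2)\\
\vartheta(K-t_1)\,\vartheta(K-t_2) & \text{otherwise.}\end{cases}
\label{theta2}
\end{equation}
The transverse momentum relative to the dipole $(ij)$ is the Lorentz invariant
$k_t=E\sqrt{2/w_{ij}}$. Its largest allowed value in the direction $\vec n$ is
\begin{equation}
\kappa_{ij}(\vec n)=\Emax(\vec n)\sqrt{\frac{2}{w_{ij}(\vec n)}}
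=K\sqrt{\frac{a_{in}a_{jn}}{a_{ij}\,\min_l a_{ln}}}.
\label{kappa}
\end{equation}

Our result is
\begin{equation}
\frac{8\pi\,dN}{d\Omega_{\vec n}}=\sum_{i<j}c_{ij}\,w_{ij}\;\rho(\kappa_{ij})
\Big[1+\gamma_0^2\,I_{ij}+\gamma_0^3\,(J_{ij}+A)+{\cal O}(\alpha_s^2)\Big],
\label{main}
\end{equation}
with all functions taken at $\vec n$. The cascading factor $\rho$ is a single
function of one variable, common to all dipoles and jet configurations. It
contains all the dependence on hadronization. The coefficient of order
$\alpha_s$ is
\begin{equation}
I_{ij}(\vec n)=\frac{1}{16\pi}\int d\Omega_k\;L_iL_j\,
\big[\Delta\ln\Emax(\vec n_k)-1\big],
\label{curv}
\end{equation}
where $\Delta$ is the Laplacian on the unit sphere and
\begin{equation}
L_i=\ln\frac{a_{kn}a_{ij}}{a_{ki}a_{nj}},\qquad
L_j=\ln\frac{a_{kn}a_{ij}}{a_{kj}a_{ni}}.
\label{logs}
\end{equation}
The bracket in (\ref{curv}) is minus the curvature density of the sphere with
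its metric rescaled by $\Emax^2$. The functions $A$ and $J_{ij}$ are the
convergent integrals (\ref{Adef}) and (\ref{Jdef}) below. The formula of
\cite{bko} follows when the bracket in (\ref{main}) is set to one and every
$\kappa_{ij}$ to $K$. The rest of this section derives (\ref{main}).

\subsection{Parton-hadron duality and the counting of orders}
Any calculation of a hadron flow needs an assumption about hadronization. Ours
is the matching hypothesis of \cite{ccsz}, which we state in a convenient
normalization. On a state of partons $r$ define
\begin{equation}
D_a^\omega=8\pi\sum_{r\in a}\Big(\frac{E_r}{\mu}\Big)^{\omega}
\delta^2(\vec n-\vec n_r),\qquad
B^\omega=\sum_{r<s}c_{rs}\,w_{rs}\Big(\frac{w_{rs}}{2}\Big)^{\omega/2}.
\label{ops}
\end{equation}
Here $a=g$ counts gluons and $a=q$ counts quarks and anti-quarks. The three
operators transform in the same way under the Lorentz group, so $\omega$ is a
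covariant regulator. At a small angle $\theta$ from parton $r$, colour
conservation gives $B^\omega\simeq(4C_r/N_C)\,\theta^{-2-\omega}$, with
$C_q=C_F$ and $C_g=N_C$. The resulting pole at $\omega=0$ cancels in
\begin{equation}
B=B^\omega+\frac1\omega\sum_a\frac{C_a}{N_C}\,D_a^\omega .
\label{Breg}
\end{equation}
The hypothesis is that, after renormalization and at $\omega=0$,
\begin{equation}
\frac{8\pi\,dN}{d\Omega_{\vec n}}=R(\mu)\,\langle B\rangle
+N_g(\mu)\,\langle D_g\rangle+N_q(\mu)\,\langle D_q\rangle .
\label{fact}
\end{equation}
The coefficients $R,N_g,N_q$ do not depend on the process or on the infrared
safe selection of the events. The averages are finite series in integer powers
of $\alpha_s$, and the counterterms are multiples of the same three operators.

Only one counterterm is needed explicitly. The soft divergence of $D_g^\omega$
is removed by subtracting $\gamma_0^2B^\omega/\omega$; a different finite part
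would be absorbed in $R$. In lowest order this gives
\begin{equation}
\langle D_g\rangle=\gamma_0^2\sum_{i<j}c_{ij}w_{ij}\lim_{\omega\to0}
\frac{(\Emax/\mu)^\omega-(w_{ij}/2)^{\omega/2}}{\omega}
=\gamma_0^2\sum_{i<j}c_{ij}w_{ij}\ln\frac{\kappa_{ij}}{\mu}.
\label{Dg1}
\end{equation}
The flow (\ref{fact}) cannot depend on $\mu$. Using (\ref{Dg1}) between the
jets, and (\ref{Breg}) in the direction of a parton, one finds
\begin{equation}
\frac{dR}{d\ln\mu}=\gamma_0^2N_g+{\cal O}(\alpha_sR,\alpha_s^2N_g),\qquad
\frac{dN_a}{d\ln\mu}=\frac{C_a}{N_C}R+{\cal O}(\alpha_sN_g).
\end{equation}
We take the growing solution to dominate, as usual for multiplicities. It obeys
\begin{equation}
R=\gamma_0N_g\,[1+{\cal O}(\gamma_0)],\qquad
N_q=\frac{C_F}{N_C}N_g\,[1+{\cal O}(\gamma_0)].
\label{count}
\end{equation}
Relative to the leading term $RW$, the order $\alpha_s^m$ of $\langle B\rangle$
therefore counts as $\gamma_0^{2m}$, and that of $\langle D_a\rangle$ as
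$\gamma_0^{2m-1}$. We need $\langle B\rangle$ through $\alpha_s$ and
$\langle D_a\rangle$ through $\alpha_s^2$.

The closure of the three operators under renormalization has been verified
through two loops \cite{wang1}. An operator with more colour charges which
mixes in at three loops acquires a coefficient of order
$\alpha_s^3N_g/\gamma_0\sim\alpha_s^2R$. This is beyond our accuracy.

\subsection{Reduction to a single dipole}
Let parton 1 move along $\vec n$. The tree-level density for a soft gluon 1
accompanied by a soft gluon 2 is \cite{cg1}
\begin{equation}
\gamma_0^4\,[dk_1][dk_2]\Big\{W(\vec n)W(\vec n_2)
+\sum_{i<j}c_{ij}\,w^g_{ij}\Big\}.
\label{double}
\end{equation}
For a soft quark or anti-quark 1 the braces are replaced by
$\sum c_{ij}w^q_{ij}$. After use of colour conservation the functions of
\cite{cg1} read, in four dimensions,
\begin{equation}
\begin{split}
w^g_{ij}&=\Big(1-\frac{z_i+z_j}{2}+z_iz_j\Big)w^{so}_{ij}+E_1^2E_2^2\,(Z-2P),\\
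w^q_{ij}&=\frac{n_f}{N_C}\,E_1^2E_2^2\,(P-Z),\\
w^{so}_{ij}&=w_{ij}(\vec n_2)\,
\big[w_{i2}(\vec n)+w_{2j}(\vec n)-w_{ij}(\vec n)\big].
\end{split}
\label{pair}
\end{equation}
Here $p_i$ are the jet momenta, $k=k_1+k_2$, and
\begin{equation}
z_i=\frac{(p_ik_1)}{(p_ik)},\qquad Z=\frac{(z_i-z_j)^2}{(k_1k_2)^2},\qquad
P=\frac{(p_ip_j)}{(p_ik)(p_jk)(k_1k_2)} .
\end{equation}
In the strongly ordered limit $E_1\to0$ one has $w^g_{ij}\to w^{so}_{ij}$. This
limit of (\ref{double}) also gives the contribution of a real gluon 2 to
$\langle B\rangle$.

The other corrections have the same structure. The one-loop correction to the
emission of gluon 1 is $W(\vec n)$ times the one-loop correction to the
primary process, plus a sum of dipole terms. The three-parton colour
correlation vanishes when there are at most three primary partons \cite{cg2}.
A collinear splitting inside a jet leaves $W(\vec n)$ unchanged, by coherence.

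Thus every correction consists of a dipole sum and of an uncorrelated part
proportional to $W(\vec n)$. The averages in (\ref{fact}) are normalized to the
number of selected events. In $\langle B\rangle$ the uncorrelated part cancels
completely against the normalization. In $\langle D_g\rangle$ its virtual part
cancels, and its real part leaves $\gamma_0^4\,W(\vec n)A(\vec n)$ with
\begin{equation}
A(\vec n)=\frac{1}{\gamma_0^2}\int_0^\infty\frac{dE_1}{E_1}\int d{\cal P}_2\,
\big[\Theta(k_1,k_2)-\Theta(k_1)\Theta(k_2)\big].
\label{Adef}
\end{equation}
Here $d{\cal P}_2$ is the tree-level probability for one extra parton. It
equals $\gamma_0^2W[dk_2]$ for a soft gluon. For an energetic collinear
splitting it is the full splitting probability, and the algorithm is then
applied to the exact momenta. The bracket vanishes when either emission is
unresolved, so $A$ is finite.

The counterterms multiply lower order averages, which are dipole sums. Hence
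\begin{equation}
\frac{8\pi\,dN}{d\Omega_{\vec n}}=\sum_{i<j}c_{ij}F_{ij}[\Theta]
+\gamma_0^4N_gWA,\qquad
F_{ij}=R\,b_{ij}+N_g\,g_{ij}+N_q\,q_{ij},
\label{dipsum}
\end{equation}
where $b_{ij},g_{ij},q_{ij}$ are the renormalized dipole terms of the three
averages. They depend on a third jet only through $\Theta$. The renormalization
acts on each dipole separately, so each $F_{ij}$ is independent of $\mu$ to our
accuracy.

Now evaluate $F_{ij}$ with the auxiliary selection
\begin{equation}
\Theta_\kappa=\vartheta\Big(\kappa-\sum_r k_{tr}\Big),
\end{equation}
where $\kappa$ is a constant and the sum runs over the soft partons. This
selection, the regulators and the counterterms are all Lorentz covariant. A
Lorentz transformation can take any three distinct directions
$\vec n_i,\vec n_j,\vec n$ into any other three, and it preserves both
$F_{ij}\,d\Omega$ and $w_{ij}\,d\Omega$. Their ratio is therefore independent of
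all angles:
\begin{equation}
F_{ij}[\Theta_\kappa]=w_{ij}(\vec n)\,\rho(\kappa).
\label{rho}
\end{equation}
This defines $\rho$. Setting $\mu=\kappa$ and using (\ref{Dg1}) we see that
\begin{equation}
\rho(\kappa)=R(\kappa)\,[1+{\cal O}(\alpha_s)].
\label{rhoR}
\end{equation}
Boost invariance is used in a similar way for power corrections \cite{ls}. The
comparison with a simpler observable, to which we turn next, is also a
familiar device there and in resummations \cite{compare}.

\subsection{Dependence on the jet selection}
Fix $\vec n$ and the dipole, and choose $\kappa=\mu=\kappa_{ij}(\vec n)$. Let
$\delta\Theta=\Theta-\Theta_\kappa$, and denote the corresponding differences
of the dipole terms by $\delta b,\delta g,\delta q$. With this choice
\begin{equation}
\delta\Theta(k)=0\qquad\text{for every single parton moving along }\vec n.
\label{key}
\end{equation}
Consequently the lowest order term of $g_{ij}$ and its one-loop correction drop
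out of the difference, for any $\omega$ and in any dimension. So do all
counterterms proportional to that term, and the contact terms of $B$ at
$\vec n$. Counterterms proportional to the Born value of $B$ do not depend on
the selection and drop out as well. What remains are real emissions away from
$\vec n$ and the counterterm $-\gamma_0^2B^\omega/\omega$ acting on them.

The energy integral of $\delta\Theta(k_2)$ is
\begin{equation}
\int\frac{dE_2}{E_2}\,\delta\Theta(k_2)
=\ln\frac{\kappa_{ij}(\vec n_2)}{\kappa_{ij}(\vec n)}\equiv h(\vec n_2).
\end{equation}
Therefore
\begin{equation}
\delta b=\gamma_0^2\,w_{ij}(\vec n)\,I_{ij},\qquad
I_{ij}=\frac{1}{w_{ij}(\vec n)}\int\frac{d\Omega_2}{8\pi}\,
w^{so}_{ij}\,h(\vec n_2).
\label{Idef}
\end{equation}
The kernel is the one which generates non-global logarithms \cite{ngl}. For the
gluon term we get
\begin{equation}
\begin{split}
\delta g=\gamma_0^4\lim_{\omega\to0}\int[dk_2]\Big\{&
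\int_0^\infty\frac{dE_1}{E_1}\Big(\frac{E_1}{\mu}\Big)^{\omega}
w^g_{ij}\,\delta\Theta(k_1,k_2)\\
&-\frac1\omega\,w_{ij}(\vec n_2)\,\delta\Theta(k_2)
\sum_d\pm\, w_d\Big(\frac{w_d}{2}\Big)^{\omega/2}\Big\}.
\end{split}
\label{dg}
\end{equation}
The sum runs over $d=(i2),(2j)$ with a plus sign and $d=(ij)$ with a minus
sign, and $w_d=w_d(\vec n)$. The quark term $\delta q$ is the first line with
$w^q_{ij}$ in place of $w^g_{ij}$.

To take the limit, subtract and add
$\vartheta(\Emax(\vec n)-E_1)\,w^{so}_{ij}\,\delta\Theta(k_2)$ under the $E_1$
integral. For our $\mu$, the energy integral of the added term is
$(w_{ij}/2)^{\omega/2}/\omega$, and the poles cancel. We find
$\delta g+(C_F/N_C)\,\delta q=\gamma_0^4\,w_{ij}(\vec n)J_{ij}$, where
\begin{equation}
\begin{split}
J_{ij}=\frac{1}{w_{ij}(\vec n)}\int[dk_2]\Big\{\int_0^\infty\frac{dE_1}{E_1}
\Big[&\Big(w^g_{ij}+\frac{C_F}{N_C}w^q_{ij}\Big)\delta\Theta(k_1,k_2)\\
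&-\vartheta(\Emax(\vec n)-E_1)\,w^{so}_{ij}\,\delta\Theta(k_2)\Big]\\
+\frac12\,w_{ij}(\vec n_2)\,\delta\Theta(k_2)&
\sum_{d=(i2),(2j)}w_d(\vec n)\ln\frac{w_{ij}(\vec n)}{w_d(\vec n)}\Big\}.
\end{split}
\label{Jdef}
\end{equation}

We still have to check that (\ref{Idef}) and (\ref{Jdef}) converge, which also
justifies working in four dimensions. Large energies are vetoed by both
selections, and $\delta\Theta=0$ when all partons are very soft. Four regions
remain.

{\it a) Parton 2 at a small angle $\theta$ to $\vec n$.}
The matrix elements grow as $1/\theta^2$. The function $h$ is Lipschitz
continuous near $\vec n$ and vanishes there, so $h={\cal O}(\theta)$. By
(\ref{theta2}), an accepted collinear pair is first merged. Both selections
then limit $E_1+E_2$ to $\Emax(\vec n)[1+{\cal O}(\theta)]$. The energy
integration thus supplies a factor $\theta$, up to logarithms, and the angular
integral converges.

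{\it b) Parton 2 much softer than parton 1.}
By (\ref{key}), $\delta\Theta(k_1,k_2)$ is non-zero only in a range of
$\ln E_1$ of size ${\cal O}(E_2/E_1)$. This removes the singularity $dE_2/E_2$.

{\it c) Parton 1 much softer than parton 2.}
Here $w^g_{ij}-w^{so}_{ij}$ and $w^q_{ij}$ vanish linearly in $E_1$. So does
the range of $\ln E_2$ in which
$\delta\Theta(k_1,k_2)\neq\delta\Theta(k_2)$. The subtraction therefore removes
the singularity $dE_1/E_1$.

{\it d) Parton 2 at a small angle $\theta$ to a jet.}
Near $i$ or $j$, the functions (\ref{pair}) and the last line of (\ref{Jdef})
are ${\cal O}(1/\theta)$ rather than ${\cal O}(1/\theta^2)$. Near a third jet
they are regular. The energy integrals add only powers of $\ln\theta$.

Collecting the terms,
\begin{equation}
F_{ij}[\Theta]=w_{ij}\,\rho(\kappa_{ij})+R\,\delta b+N_g\,\delta g+N_q\,\delta q.
\end{equation}
We insert this in (\ref{dipsum}) and use (\ref{rhoR}) and (\ref{count}) to
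express $R$, $N_g$ and $N_q$ through $\rho$. The errors made are of relative
order $\alpha_s^2$, and Eq.~(\ref{main}) follows.

It remains to bring (\ref{Idef}) into the form (\ref{curv}). Map the sphere
conformally onto the complex plane so that
$\vec n_i,\vec n_j,\vec n_2,\vec n$ go to $0,\infty,u,v$. Then
\begin{equation}
w_{ij}(\vec n_2)\,d\Omega_2=\frac{2\,d^2u}{|u|^2},\qquad
\frac{w_{i2}(\vec n)+w_{2j}(\vec n)-w_{ij}(\vec n)}{w_{ij}(\vec n)}
=\frac{2\,{\rm Re}(u\bar v)}{|u-v|^2}.
\end{equation}
The logarithms (\ref{logs}), at $\vec n_k=\vec n_2$, become
$L_i=\ln|1-v/u|^2$ and $L_j=\ln|1-u/v|^2$. They are harmonic away from
$0,v,\infty$, so that
\begin{equation}
\frac12\nabla^2(L_iL_j)=\nabla L_i\cdot\nabla L_j
=\frac{4\,{\rm Re}(u\bar v)}{|u|^2|u-v|^2}.
\end{equation}
Hence $I_{ij}=\frac{1}{16\pi}\int d^2u\;h\,\nabla^2(L_iL_j)$. This expression
is conformally invariant and may be read on the original sphere.

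Remove discs of radius $r$ around the three singular points and apply Green's
identity. The boundary terms are ${\cal O}(r\ln^2r)$, because $h={\cal O}(r)$
at $\vec n$ and $L_iL_j={\cal O}(r\ln r)$ at $\vec n_i$ and $\vec n_j$. Thus
$I_{ij}=\frac{1}{16\pi}\int d\Omega\,L_iL_j\,\Delta h$, with $\Delta h$
understood as a distribution. Finally,
\begin{equation}
h=\ln\Emax+\tfrac12\ln(a_{ki}a_{kj})+\text{const},\qquad
\Delta\ln a_{kl}=4\pi\delta^2(\vec n_k-\vec n_l)-1 .
\label{lap}
\end{equation}
The delta functions at $i$ and $j$ multiply zeros of $L_iL_j$, and we arrive
at (\ref{curv}).

\subsection{Two consequences of the formula}
The function $w^{so}_{ij}$ is symmetric under $\vec n\leftrightarrow\vec n_2$,
while $h$ is antisymmetric. Therefore
\begin{equation}
\int d\Omega_{\vec n}\;w_{ij}(\vec n)\,I_{ij}(\vec n)=0 .
\label{sumrule}
\end{equation}
At its own order, $I_{ij}$ only moves particles from one direction to another.
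It cannot be inferred from results on total multiplicities.

The derivation also applies to other boundaries $\Emax$, and one of them allows
an outside comparison. For a cut on a light-cone momentum component,
$\Emax\propto1/a_{kp}$, the bracket in (\ref{curv}) is
$-4\pi\delta^2(\vec n_k-\vec n_p)$. In terms of the distances $x$ obtained by
stereographic projection from $\vec n_p$,
\begin{equation}
\gamma_0^2I_{ij}=-\frac{N_C\alpha_s}{2\pi}\,
\ln\frac{x_{ij}^2}{x_{in}^2}\,\ln\frac{x_{ij}^2}{x_{jn}^2}.
\end{equation}
This projection maps inter-jet radiation onto small-$x$ evolution \cite{ahm}.
Our expression agrees, in sign and coefficient, with the non-conformal double
logarithm in the next-to-leading dipole kernel of Balitsky and Chirilli
\cite{bc}, which was calculated with a cut-off of this kind.

\section{Particle flows in two and three jet events}
\subsection{Reduction to the boundaries between the jets}
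The jets divide the event plane into sectors. Above and below the bisector of
each sector runs a half circle on which the nearest jet changes. Let $\chi$ be
the opening angle of the sector and $\lambda\in(-\pi/2,\pi/2)$ the angle to the
event plane. On the half circle the two adjacent jets $l,l'$ have
$a_{kl}=a_{kl'}=1-\cos(\chi/2)\cos\lambda$. The normal derivative of $\ln\Emax$
jumps there by $|\vec n_l-\vec n_{l'}|/(2a_{kl})$.

By (\ref{emax}) and (\ref{lap}), the bracket in (\ref{curv}) then has three
parts: a constant $-1/2$, a delta function of weight $-2\pi$ at each jet, and
a line density
\begin{equation}
d\nu=\frac{\sin(\chi/2)\,d\lambda}{1-\cos(\chi/2)\cos\lambda}
\end{equation}
on each half circle.

For the constant part put $s_{pq}=a_{pq}/2$ and use
\begin{equation}
\int\frac{d\Omega_k}{4\pi}\ln s_{kp}\,\ln s_{kq}
=2-\frac{\pi^2}{6}+\Li(1-s_{pq}).
\end{equation}
This holds because both sides have the Laplacian $1+\ln s_{pq}$ as functions of
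$\vec n_p$, and both equal 2 at $\vec n_p=\vec n_q$. The average of $L_iL_j$ over
the sphere is then
\begin{equation}
S_{ij}=\frac{\pi^2}{6}-\Li(1-s_{in})-\Li(1-s_{jn})+\Li(1-s_{ij})
+\ln\frac{s_{ij}}{s_{in}}\,\ln\frac{s_{ij}}{s_{jn}} .
\label{S}
\end{equation}
For arbitrary jet angles, and for $\vec n$ in or out of the plane, we obtain
\begin{equation}
I_{ij}=\frac{1}{16\pi}\sum_{\text{sectors}}\int d\nu\,L_iL_j
-\frac18\,S_{ij}-\frac18\,L_iL_j\Big|_{\text{third jet}} .
\label{Idurham}
\end{equation}
The last term is absent for two jets. In $q\bar q\gamma$ events the photon
counts as a jet if it takes part in the clustering.

\subsection{Two jet events}
Let the jets be back to back, and let $\theta\le\pi/2$ be the angle from
$\vec n$ to the nearer one. Then $\kappa=K\cos(\theta/2)$. The half circles form
the equator $|u|=1$, on which $d\nu$ is uniform, and $|v|=\tan(\theta/2)$.
Expanding the logarithms in $v/u$ gives $\int d\nu\,L_iL_j=4\pi\,\Li(|v|^2)$.
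The reflection formula for the dilogarithm gives
$S=2\ln\sin^2(\theta/2)\,\ln\cos^2(\theta/2)$. In pseudo-rapidity
$y=-\ln\tan(\theta/2)$ we find
\begin{eqnarray}
\frac{dN}{dy}&=&\frac{C_F}{N_C}\,\rho\Big(K\cos\frac\theta2\Big)
\Big[1+\gamma_0^2\,I(\theta)+{\cal O}(\gamma_0^3)\Big],\label{twojet}\\
I(\theta)&=&\frac14\Big[\Li\Big(\tan^2\frac\theta2\Big)
-\ln\sin^2\frac\theta2\;\ln\cos^2\frac\theta2\Big].\nonumber
\end{eqnarray}
The flat plateau of the leading order thus develops a central dip at order
$\gamma_0$. It is partly filled at the next order, since
$I(\pi/2)=\pi^2/24-\frac14\ln^22\simeq0.29$.

This formula can be checked in two ways. With $x=\tan^2(\theta/2)$, the sum
rule (\ref{sumrule}) becomes
\[
\int_0^1\frac{dx}{x}\big[\Li(x)+\ln x\ln(1+x)-\ln^2(1+x)\big]
=\zeta_3-\tfrac34\zeta_3-\tfrac14\zeta_3=0 .
\]
Next, near $y=0$ the leading singular terms of (\ref{twojet}) combine into
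$\frac12\gamma_0|y|\,(1+\gamma_0\ln|y|)$, the start of the expansion of
$\frac12\gamma_0|y|^{1+\gamma_0}$. This is the expected softening of the cusp
in $\kappa$: the fraction of the hadrons of a gluon jet which lie within an
angle $|y|$ of its axis scales as $|y|^{\gamma_0}$.

\subsection{The string effect in Mercedes events}
Take three jets at $120^\circ$, and let $\vec n$ lie in the event plane midway
between two of them. The ``near'' dipole formed by these two has $w=6$ and
$\kappa=K/\sqrt3$. Each of the two ``far'' dipoles has $w=3/2$ and
$\kappa=2K/\sqrt3$.

The substitution $\tan(\psi/2)=\sqrt3\tan(\lambda/2)$ gives $d\nu=d\psi$ with
$|\psi|<2\pi/3$. Define
\[
\ell_1=\ln(2-2\cos\psi),\quad \ell_2=\ln(5+4\cos\psi),\quad
\ell_3=\ln(2+2\cos\psi).
\]
Let $\vec n_k$ lie on a half circle and let $l$ be an adjacent jet. For a
direction $\vec n_p$ in the plane at $0^\circ$, $120^\circ$ or $180^\circ$ from
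the bisector, $\ln(a_{kp}/a_{kl})$ equals $\ell_1-\ln3$, $\ell_2-\ln3$ or
$\ell_3$ respectively. Eq.~(\ref{Idurham}) becomes
\begin{equation}
\begin{split}
I_{near}&=\int_0^{2\pi/3}\frac{d\psi}{8\pi}
\big[\ell_1^2+2\ell_2(\ell_2-\ell_3)\big]-\frac{S_{near}+\ln^24}{8},\\
I_{far}&=\int_0^{2\pi/3}\frac{d\psi}{8\pi}
\big[(\ell_1-\ln4)(\ell_1-\ell_3)+\ell_2(2\ell_2-\ell_3-2\ln4)\big]
-\frac{S_{far}}{8}.
\end{split}
\end{equation}
The two integrals are $0.608$ and $0.624$,\footnote{Over $(0,2\pi/3)$ the
integrals of $\ell_1,\ell_2,\ell_3$ are $-1.353$, $3.869$, $2.030$. Those of
$\ell_1^2,\ell_1\ell_3,\ell_2^2,\ell_2\ell_3$ are $8.579$, $-2.415$, $7.366$,
$4.018$. They can be checked by hand with Simpson's rule. The singular end is
avoided by using the integrals of $\ell_1,\ell_1^2,\ell_1\ell_3$ over
$(0,\pi)$, which are $0$, $\pi^3/3$, $-\pi^3/6$.}
and (\ref{S}) gives $S_{near}=1.163$ and $S_{far}=0.618$. Thus
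$I_{near}\simeq0.222$ and $I_{far}\simeq0.546$.

For $N_C=3$ the ratio of the flows at the centres of the $qg$ and $q\bar q$
valleys is
\begin{equation}
\frac{dN_{qg}}{dN_{q\bar q}}=\frac{18+4r}{9r-2},\qquad
r=\frac{\rho(2K/\sqrt3)}{\rho(K/\sqrt3)}
\Big[1+0.32\,\gamma_0^2+{\cal O}(\gamma_0^3)\Big].
\label{ratio}
\end{equation}
At $r=1$ this is the leading order value $22/7$. Both corrections increase $r$
and so weaken the string effect. To illustrate their size, take $\alpha_s=0.2$
and $\rho\propto\kappa^{1/3}$. The ratio then falls from $3.14$ to $2.5$
through the dipole scales, and to $2.2$ when $I_{ij}$ is included. These
numbers refer to the density per solid angle in the event plane, not to its
projection onto the plane.

\subsection{Departure from the superposition of dipoles}
The terms $I_{ij}$ and $J_{ij}$ leave (\ref{main}) linear in the colour factors
$c_{ij}$. The term with $A$ is quadratic in them. We now show that it does not
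vanish, by calculating its leading behaviour at small $y_{cut}$. The mechanism
is the one found for the Durham two jet rate in \cite{bsz}.

Suppose that $\vec n$ has a unique nearest jet $m$, at the angle $\theta_m$ and
with Casimir $C_m$. A logarithm of $y_{cut}$ arises in (\ref{Adef}) from a soft
gluon 2 at an angle $K/E_{jet}\ll\theta_2\ll1$ to this jet, with $t_2\sim K$.
Here
\[
d{\cal P}_2=\gamma_0^2\,\frac{C_m}{N_C}\,\frac{dt_2}{t_2}\,
\frac{d\theta_2}{\theta_2}\,\frac{d\varphi}{2\pi},
\]
where $\varphi$ is the azimuth of gluon 2 around the jet, measured from
$\vec n$. Emissions collinear to the other jets are never merged with gluon 1.

By (\ref{theta2}), the two gluons are merged if $x=t_1/t_2<1$ and
$\cos\varphi>0$. The transverse momentum of gluon 1 relative to the jet is
$\eta\,t_1$ with $\eta=\cos(\theta_m/2)$, so
$t_{1+2}=t_2\,|1+\eta x e^{i\varphi}|>t_2$. The bracket in (\ref{Adef}) is $-1$
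for $t_2<K<t_{1+2}$ and zero otherwise. The integral over $t_2$, $x$ and
$\varphi$ is therefore
\begin{equation}
-\int_{-\pi/2}^{\pi/2}\frac{d\varphi}{2\pi}\int_0^1\frac{dx}{x}
\ln|1+\eta xe^{i\varphi}|
=-\frac1\pi\sum_{p=0}^\infty\frac{(-1)^p\,\eta^{2p+1}}{(2p+1)^3}
\equiv-\frac{{\rm Ti}_3(\eta)}{\pi}.
\end{equation}
The $\theta_2$ integral gives $\frac12\ln(1/y_{cut})$, and we obtain
\begin{equation}
A(\vec n)=-\frac{C_m}{2\pi N_C}\,{\rm Ti}_3\Big(\cos\frac{\theta_m}{2}\Big)
\ln\frac{1}{y_{cut}}+{\cal O}(1).
\label{Alog}
\end{equation}
The whole pattern is reduced by an amount proportional to the Casimir of the
nearest jet. The superposition of dipoles thus holds through relative order
$\alpha_s$ and fails at order $\alpha_s^{3/2}$.

\section{Energy dependence of the cascading factor}
Through relative order $\alpha_s$ the flow depends on $s$ and $y_{cut}$ only
through $K$. A separate dependence on the $cms$ energy first appears in
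(\ref{Alog}).

The function $\rho$ can be fixed, to the full accuracy of (\ref{main}), by
measuring the two jet flow at one angle as a function of $K$. The flows in all
other directions and jet configurations are then predicted in absolute terms.

For the shape alone, the mean multiplicity $N_{e^+e^-}(Q)$ is sufficient. The
known relation between the plateau and the multiplicity \cite{egk} reads in our
notation
\begin{equation}
\rho(\kappa)=\frac{N_C}{2C_F}\,
\frac{dN_{e^+e^-}}{d\ln Q}\bigg|_{Q=e^{3/4}\kappa}\,[1+{\cal O}(\alpha_s)].
\label{rhoN}
\end{equation}
The last factor is a series in $\sqrt{\alpha_s(\kappa)}$ with constant
coefficients. It changes only by ${\cal O}(\alpha_s^2)$ between scales of the
same order. It therefore cancels to our accuracy in ratios of flows such as
(\ref{ratio}), which contain no free parameter.

\section{Conclusion}
Eq.~(\ref{main}) extends the antenna formula for $y_{cut}$-selected events by
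three orders in $\sqrt{\alpha_s}$, with exact colour factors and still only one
non-perturbative function. At order $\sqrt{\alpha_s}$ each dipole acquires its
own scale. At order $\alpha_s$ the flow in one direction becomes sensitive to
the jet selection in all other directions, through the curvature formula
(\ref{curv}). At order $\alpha_s^{3/2}$ the clustering of independent emissions
ends the superposition of dipoles.

The derivation rests on the duality hypothesis (\ref{fact}), which we have
assumed and not proved. The integrals $J_{ij}$ and the non-logarithmic part of
$A$ have been given explicitly but not evaluated numerically. We have not made
a comparison with data. At LEP energies this would also require the recoil and
hadron mass corrections neglected here. The size of the effects in
(\ref{ratio}) indicates that the higher orders should be part of such an
analysis.

\end{document}
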